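# A short proof that mixed structures compactify the $G_2'$-Hitchin component

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans, Ouyang and Tamburelli proved that the boundary of the $G_2'$-Hitchin component in the space of projective geodesic currents is the space of sextic mixed structures. We give a simpler proof. It needs no pointwise asymptotics for Hitchin's equations and no prior classification of limits of flat metrics. A length–area argument and one Fourier estimate on a cylinder take their place.

## 1. Introduction

Let $S$ be a closed oriented surface of genus at least two. By Labourie [L], $\mathrm{Hit}(S,G_2')$ is homeomorphic to the bundle of pairs $(X,q)$, where $X$ lies in Teichmüller space and $q$ is a holomorphic sextic differential on $X$. Each pair gives an equivariant almost-complex curve in $\mathbb S^{2,4}$ (see [Ba], [CT] and [EOT, §1.2]). Up to a universal constant, its induced metric is $g=s|dz|^2$, where the positive tensors $r|dz|^4$ and $s|dz|^2$ solve Hitchin's equations

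$$\partial_z\partial_{\bar z}\log r=\frac{5r}{s}-3s-\frac{|q|^2}{r^2s},\qquad \partial_z\partial_{\bar z}\log s=6s-\frac{5r}{s}.\tag{1}$$

The metric $g$ is negatively curved, so it has a Liouville current $L_g$. A sequence of representations *diverges* if it leaves every compact set. Mixed structures are defined in §2.

**Theorem** (Evans–Ouyang–Tamburelli [EOT]).

1. *If $\rho_n\in\mathrm{Hit}(S,G_2')$ diverges and has induced metrics $g_n$, then there are $t_n\to0$ such that $t_nL_{g_n}$ subconverges to a nonzero mixed structure.*
2. *Every nonzero mixed structure is such a limit.*

*That is, the boundary of $\mathrm{Hit}(S,G_2')$ in $\mathbb P\mathrm{Curr}(S)$ is exactly $\mathbb P\mathrm{Mix}_6(S)$.*

**Previous work.** Duchin, Leininger and Rafi [DLR] introduced mixed structures and showed that they are the limits of the flat metrics of quadratic differentials. Ouyang [Ou] and Ouyang–Tamburelli [OT1, OT2] proved the analogues of the theorem for the other split groups of rank two. The papers [OT1, OT2] also extend [DLR] to cubic and quartic differentials, and Zhang [Z] extended it to all degrees.

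To my knowledge, the only previous proof of the theorem is that of [EOT]. It has three parts:

- Curvature, comparison and area estimates for $g$.
- Exponential convergence of $g$ to a flat metric away from the zeros of $q$. This uses a subsolution of the coupled system, Jensen's inequality and a Bessel-function barrier. Lengths are then compared using [Ou, Proposition 5.3].
- Zhang's theorem, which is used in both directions.

The third part is substantial. Its cubic case in [OT1] uses the Burger–Iozzi–Parreau–Pozzetti structure theorem for currents, an extension of McMullen's compactness theorem, and surgery on flat surfaces.

**What is new.** The contribution is a proof without the second and third parts.

- The second part is replaced by Lemma 3, which rests on Cauchy–Schwarz and the inequality $(u-v)^2\le u^2-v^2$ for $u\ge v\ge0$.
- The third part is replaced by Lemma 2, which rests on the Fourier series of a holomorphic function on a cylinder. It serves for both directions. In the converse, an explicit linear combination of two differentials replaces the surgery.

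The estimates of the first part are reproved in Lemma 1. Apart from the setup above, we quote only standard facts about surfaces, currents and stable curves. The length–area method and expansions on plumbing necks (as in [M]) are classical. The count of self-intersection at the end of §5 follows [DLR, EOT].

## 2. Definitions and standard facts

### Currents

Fix a filling closed curve $\beta$ on $S$. Write $\ell_g(\gamma)$ for the infimum of $g$-lengths in the free homotopy class $\gamma$.

**(C1)** (Bonahon [Bo].) The space $\mathrm{Curr}(S)$ is metrizable, and the intersection form $i$ is continuous and bilinear. Measured laminations are exactly the currents with $i(\lambda,\lambda)=0$. The sets $\{\mu: i(\mu,\beta)\le C\}$ are compact. The hyperbolic length of $\beta$ is a proper function on Teichmüller space.

**(C2)** (Otal [Ot].) A negatively curved metric $g$ has a current $L_g$ with $i(L_g,\gamma)=\ell_g(\gamma)$ and $i(L_g,L_g)=\frac\pi2\mathrm{Area}(g)$. A current is determined by its intersection numbers with closed curves. By (C1), convergence of these numbers therefore implies convergence of currents.

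**(C3)** Let $Y$ be an open subsurface bounded by geodesics of an auxiliary hyperbolic metric. A current $\nu$ carried by geodesics in $Y$ is determined by its intersection numbers with closed curves in $Y$.

This relative version follows from (C2). If a closed geodesic $\gamma$ crosses $\partial Y$, then $i(\nu,\gamma)$ is the sum of $i(\nu,e)$ over the arcs $e$ of $\gamma\cap Y$. If $\alpha_0,\alpha_1$ are the boundary loops at the ends of $e$, then
$$2\,i(\nu,e)=\lim_{m\to\infty}i(\nu,\ e\,\alpha_1^m\,e^{-1}\alpha_0^m).$$
Here $\ge$ holds because $\nu$ does not cross $\partial Y$. For $\le$, the closed geodesics on the right contain two disjoint parameter intervals, each converging to a geodesic obtained by spinning $e$ about $\partial Y$. Each of these limits crosses $\nu$-almost every geodesic that $e$ crosses, since by recurrence almost none spirals onto $\partial Y$.

### Mixed structures

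Let $\Gamma=\gamma_1\cup\dots\cup\gamma_k$, with $k\ge0$, be a union of disjoint, essential, pairwise non-isotopic simple closed curves. Let $X$ be a complex structure on $S\setminus\Gamma$ whose ends are all punctures. Choose disjoint cylindrical coordinates at the ends. On the two sides of $\gamma_j$ we write them as
$$\zeta=x+iy,\quad \zeta'=x'+iy',\qquad x,x'\in\mathbb R/2\pi\mathbb Z,\quad y,y'\ge-1 .$$
We regard $\gamma_j$ as the circle $y=y'=\infty$, on which $x'=-x$.

Let $\varphi$ be a holomorphic sextic differential on $X$ whose flat metric $|\varphi|^{1/3}$ has finite area $\|\varphi\|$. Equivalently, $\varphi$ has poles of order at most five at the punctures. Let $Y$ be the union of the components of $X$ on which $\varphi\not\equiv0$.

The length of a loop in $S$ is the $|\varphi|^{1/3}$-length of its part in $X$. Let $\ell_\varphi(\gamma)$ be the infimum of these lengths in the class $\gamma$. The Liouville measure on nonsingular straight lines defines a current $L_\varphi$, carried by geodesics in $Y$, with the usual properties
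$$i(L_\varphi,\gamma)=\ell_\varphi(\gamma),\qquad i(L_\varphi,L_\varphi)=\tfrac\pi2\|\varphi\|$$
(see [DLR], [BL] and [OT1, §2] for this construction).

A **mixed structure** is a current $L_\varphi+\lambda$, where $\lambda$ is a measured lamination in the complement of $Y$. Boundary curves of $Y$ may be leaves of $\lambda$. The cases $Y=\emptyset$ and $Y=S$ are allowed.

### Plumbing

Let $J_n$ be complex structures on $S\setminus\Gamma$ that converge smoothly to that of $X$ and agree with it on the cylinders. Let $M_{n,j}\to\infty$. Cut both cylinders at $\gamma_j$ at height $M_{n,j}$, and glue them by $\zeta+\zeta'=2iM_{n,j}$. We call the resulting closed Riemann surfaces $X_n$ a *plumbing sequence with limit $X$*.

The $j$-th *neck* of $X_n$ is the cylinder $0\le y\le 2M_{n,j}$. Its *$R$-deep part* is $R\le y\le 2M_{n,j}-R$. Compressing heights gives the *plumbing marking* $S\to X_n$. For large $n$, it can be taken to be the identity on any given compact subset of $X$.

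**(P1)** Every sequence of complex structures on $S$ has a subsequence that is isomorphic, forgetting markings, to a plumbing sequence.

This is compactness of the Deligne–Mumford space, read in plumbing coordinates [DM, HK]. The twist angles in the gluing subconverge and can be absorbed into $\zeta$ and $J_n$.

**(P2)** For small $\tau\in\mathbb C^k$, let $X_\tau$ be obtained from $X$ by the gluings $e^{i\zeta}e^{i\zeta'}=\tau_j$. Let $\psi$ be a holomorphic sextic differential on $X$ such that $\psi/d\zeta^6$ has a finite limit at every puncture, with equal limits on the two sides of each $\gamma_j$. Then $\psi$ extends to a family of holomorphic sextic differentials on $X_\tau$ that depends holomorphically on $\tau$.

This says that the sections of the sixth power of the dualizing sheaf form a vector bundle over a family of stable curves [DM, Theorem 1.2 and its corollary].

## 3. The estimates from Hitchin's equations

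The following estimates, and the use of the maximum principle and Gauss–Bonnet to prove them, come from [EOT]. Negativity of the curvature is credited there to Dai and Li. Put $\delta=5/(6\sqrt3)$.

**Lemma 1.** *The metric $g$ of $(X,q)$ is negatively curved. If $\sigma$ is the hyperbolic metric of $X$, then*
$$g\ge\sigma/12,\qquad g\ge|\delta q|^{1/3},\qquad \mathrm{Area}(g)-\|\delta q\|\le\tfrac{7\pi}{6}|\chi(S)|.$$

*Proof.* The functions $a=5r/(6s^2)$ and $b=|q|^2/(3r^2s^2)$ are globally defined. With $D=s^{-1}\partial_z\partial_{\bar z}$, the equations (1) become
$$D\log s=6(1-a),\qquad D\log(rs)=3(1-b).\tag{2}$$
Hence
$$D\log b=6(b-1)\ \text{ where }q\neq0,\qquad D\log a=18(a-1)+3(1-b).$$

Evaluating at a maximum of $b$ gives $b\le1$. Since $D\log b\ge6\log b$, the strong maximum principle shows that the closed set $\{b=1\}$ is open. It is empty because $q$ has a zero. Evaluating at a maximum of $a$ now gives $a<1$.

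So the curvature $-2D\log s=-12(1-a)$ lies in $(-12,0)$. The Ahlfors–Schwarz lemma gives $g\ge\sigma/12$.

Next, $|\delta q|^{1/3}/g=(a^2b)^{1/6}$, and
$$0\le1-(a^2b)^{1/6}\le1-ab\le(1-a)+(1-b).$$
By (2), Gauss–Bonnet for the metrics $s|dz|^2$ and $(rs)^{1/3}|dz|^2$ reads
$$\int(1-a)\,dA_g=\tfrac\pi6|\chi(S)|,\qquad\int(1-b)\,dA_g=\pi|\chi(S)|.$$
Adding these proves the area bound. ∎

We make no further use of (1).

## 4. Two lemmas on lengths

In this section, $X_n$ is a plumbing sequence with limit $X$ and carries the plumbing marking. Let $\varphi_n$ be holomorphic sextic differentials on $X_n$ that converge to $\varphi$ uniformly on compact subsets of $X$.

On the $j$-th neck, write $\varphi_n=F(\zeta)\,d\zeta^6$ with $F=\sum_{m\in\mathbb Z}A_me^{im\zeta}$. Put
$$h_{n,j}=|A_0|^{1/6},\qquad w_{n,j}=2M_{n,j}\,h_{n,j}.$$
Thus $w_{n,j}$ would be the flat height of the neck if $F$ were constant.

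**Lemma 2.**

(a) *Every path crossing the $j$-th neck has $|\varphi_n|^{1/3}$-length at least $w_{n,j}-O(1)$.*

(b) *If $w_{n,j}\to w_j<\infty$ for every $j$, then $\|\varphi_n\|\to\|\varphi\|<\infty$ and*
$$L_{\varphi_n}\to L_\varphi+\sum_jw_j\gamma_j .$$

*Proof.* Drop the indices on $M$ and $h$. By convergence on compact sets, $|F|\le C$ on the circles $y=-1$ and $y=2M+1$, with $C$ independent of $n$. Computing the Fourier coefficients on these circles gives, for $m>0$,
$$|A_me^{im\zeta}|\le Ce^{-m(y+1)},\qquad|A_{-m}e^{-im\zeta}|\le Ce^{-m(2M+1-y)}.$$
So $|F-A_0|=O(e^{-y})$ for $0\le y\le M$. The length element $|F|^{1/6}|d\zeta|$ therefore satisfies
$$|F|^{1/6}=h+O(e^{-y/6})\qquad(0\le y\le M),\tag{3}$$
uniformly in $n$. The same holds on the other half of the neck, with $y'$ in place of $y$. Integrating in $y$ proves (a).

In (b) we have $h\to0$ and $h^2M\to0$. By (3), the $R$-deep part of a neck has area $O(h^2M+e^{-R/3})$. Hence $\|\varphi_n\|\to\|\varphi\|<\infty$. Also by (3), every path crossing the $R$-deep part of the $j$-th neck has length at least
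$$w_j+O(e^{-R/6})+o(1)\qquad(n\to\infty),\tag{4}$$
and vertical paths (those with $x$ constant) have length of this form.

By (C2), it remains to show that for every closed curve $\gamma$,
$$\ell_{\varphi_n}(\gamma)\to\ell_\varphi(\gamma)+\sum_jw_j\,i(\gamma,\gamma_j).$$

*Upper bound.* Horizontal circles near $\Gamma$ have arbitrarily small $|\varphi|^{1/3}$-length. So a loop can be modified near $\Gamma$ at arbitrarily small cost. In particular, a subarc with endpoints on $\Gamma$ that is homotopic into $\Gamma$ can be replaced by a very short arc alongside $\Gamma$.

Thus $\ell_\varphi(\gamma)$ is approached by loops that meet each $\gamma_j$ exactly $i(\gamma,\gamma_j)$ times, are vertical near $\Gamma$, and are smoothly immersed in $X$. Carry such a loop to $X_n$. Use uniform convergence outside the $R$-deep parts and (4) inside them. Letting $n\to\infty$ and then $R\to\infty$ gives the upper bound.

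*Lower bound.* In $Y$, the zeros and punctures of $\varphi$ have disjoint neighbourhoods that are Euclidean cones of some radius $r_0$. For $\varepsilon<r_0$, let $Y_\varepsilon\subset Y$ be the compact complement of their $\varepsilon$-neighbourhoods.

In each cone, keep the angle fixed and send the radius $r$ to $r_0\max(r-\varepsilon,0)/(r_0-\varepsilon)$. Extend this by the identity to a map $S\to S$. This map is homotopic to the identity, kills all length outside $Y_\varepsilon$, and stretches lengths by at most $r_0/(r_0-\varepsilon)$. So every loop in the class $\gamma$ has $|\varphi|^{1/3}$-length at least $(1-\varepsilon/r_0)\,\ell_\varphi(\gamma)$ inside $Y_\varepsilon$.

On $Y_\varepsilon$ we have $|\varphi_n|^{1/3}\ge(1-o(1))|\varphi|^{1/3}$. For large $R$, the $R$-deep parts miss $Y_\varepsilon$, and the loop crosses the $j$-th one at least $i(\gamma,\gamma_j)$ times. Add these contributions using (4). Then let $n\to\infty$, $R\to\infty$ and $\varepsilon\to0$, in that order. ∎

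**Lemma 3.** *In the situation of Lemma 2(b), let $G_n\ge|\varphi_n|^{1/3}$ be smooth conformal metrics on $X_n$ with $\mathrm{Area}(G_n)-\|\varphi_n\|\to0$. Then $\ell_{G_n}(\alpha)\to\ell_\varphi(\alpha)$ for every closed curve $\alpha$ in $X$, including peripheral ones.*

*Proof.* Lemma 2 gives $\liminf\ell_{G_n}(\alpha)\ge\lim\ell_{\varphi_n}(\alpha)=\ell_\varphi(\alpha)$.

For the upper bound, fix $\varepsilon>0$. As in the last proof, $\alpha$ is represented by an immersed loop in $X$ of $|\varphi|^{1/3}$-length less than $\ell_\varphi(\alpha)+\varepsilon$. Thicken it to a compact immersed annulus of loops $c_\theta$, $0\le\theta\le1$, all satisfying the same bound.

Near this annulus, choose smooth $J_n$-conformal metrics $m_n$ converging to a smooth metric. Write $G_n=u_n^2m_n$ and $|\varphi_n|^{1/3}=v_n^2m_n$, with $u_n\ge v_n\ge0$. Then
$$\int(u_n-v_n)^2\,dA_{m_n}\le\int(u_n^2-v_n^2)\,dA_{m_n}\le\mathrm{Area}(G_n)-\|\varphi_n\|\to0 .$$
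By Cauchy–Schwarz, the $G_n$-length of $c_\theta$ minus its $|\varphi_n|^{1/3}$-length, averaged over $\theta$, tends to zero. Hence $\limsup\ell_{G_n}(\alpha)\le\ell_\varphi(\alpha)+\varepsilon$. ∎

## 5. Every limit is a mixed structure

Let $\rho_n=(X_n,q_n)$ diverge. We first claim that $\ell_{g_n}(\beta)\to\infty$. Otherwise, along a subsequence, $L_{g_n}$ lies in a compact set and $\mathrm{Area}(g_n)$ is bounded. Lemma 1 then bounds both $\|q_n\|$ and the hyperbolic length of $\beta$ on $X_n$. This contradicts divergence.

Put $t_n=1/\ell_{g_n}(\beta)$, so that $t_n\to0$. We pass to subsequences freely. By (C1), $t_nL_{g_n}\to\mu\ne0$. Set $G_n=t_n^2g_n$ and $\varphi_n=t_n^6\delta q_n$. Lemma 1 gives
$$G_n\ge|\varphi_n|^{1/3},\qquad\mathrm{Area}(G_n)-\|\varphi_n\|\to0 .$$
Moreover, $\ell_{G_n}(\beta)=1$ and $\frac\pi2\mathrm{Area}(G_n)\to i(\mu,\mu)$.

By (P1), $X_n$ is a plumbing sequence with some limit $X$. The two markings differ by a mapping class $f_n$: the curve $\alpha$ in the plumbing marking is the curve $f_n\alpha$ in the original marking.

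The areas $\|\varphi_n\|$ are bounded, and $|\varphi_n|^{1/3}$ is subharmonic in holomorphic coordinates. So the $\varphi_n$ are locally bounded. By Montel's theorem they subconverge on compact subsets of $X$ to a differential $\varphi$. Let $Y$ be the union of the components on which $\varphi\not\equiv0$.

**Step 1: no area is lost.** The filling curve $\beta$ crosses every neck and has length at most $1$. By Lemma 2(a), the $w_{n,j}$ are bounded, so we may assume that they converge. Lemmas 2(b) and 3 then give
$$i(\mu,\mu)=\tfrac\pi2\|\varphi\|,\qquad \ell_{G_n}(f_n\alpha)\to\ell_\varphi(\alpha)\ \text{ for every closed curve }\alpha\subset Y.\tag{5}$$

**Step 2: the markings stabilize on $Y$.** Let $\alpha$ be a noncontractible simple closed curve in $Y$, possibly peripheral. Up to isotopy, it is the core of a compact annulus in $Y$ containing no zero of $\varphi$. For large $n$, every crossing of this annulus has $G_n$-length at least some $\varepsilon_\alpha>0$. Hence
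$$i(\beta,f_n\alpha)\le1/\varepsilon_\alpha .$$
Since $\beta$ fills, $f_n\alpha$ takes only finitely many values.

Choose a finite set of such curves that fills $Y$ and includes its peripheral curves. We may assume that their images under $f_n$ do not depend on $n$. By the Alexander method [FM, §2.3], the group of mapping classes fixing these curves has a finite-index subgroup fixing every closed curve in $Y$. So along a subsequence, all the $f_n$ agree on closed curves in $Y$ with a single mapping class $f$. Transporting $(X,\varphi)$ by $f$, we obtain from (5)
$$i(\mu,\alpha)=\ell_\varphi(\alpha)\quad\text{for every closed curve }\alpha\subset Y.\tag{6}$$

**Step 3: the rest of $\mu$ is a lamination.** Make $\partial Y$ geodesic for the auxiliary hyperbolic metric. Peripheral curves have $\ell_\varphi=0$, so (6) gives $i(\mu,\partial Y)=0$. Thus $\mu=\nu+\lambda$, where $\nu$ is carried by geodesics in $Y$ and $\lambda$ by geodesics in its complement. In particular, $i(\nu,\lambda)=0$.

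By (6) and (C3), $\nu=L_\varphi$. By (5),
$$i(\lambda,\lambda)=i(\mu,\mu)-i(L_\varphi,L_\varphi)=0 .$$
So $\lambda$ is a measured lamination, and $\mu=L_\varphi+\lambda$ is a mixed structure. This proves part 1. ∎

## 6. Every mixed structure is a limit

Let $B$ be the set of currents $\lim t_nL_{g_n}$, where $\rho_n$ diverges and $t_n\to0$. It is closed, by a diagonal argument.

**Flat metrics on $S$.** Let $\varphi\neq0$ be holomorphic on a closed marked surface $X$. Let $g_n$ be the metric of $(X,n^6\varphi/\delta)$. By Lemma 1, the metrics $G_n=g_n/n^2$ satisfy the hypotheses of Lemma 3, with $\Gamma=\emptyset$ and $\varphi_n=\varphi$. Hence $L_{g_n}/n\to L_\varphi$, and $L_\varphi\in B$.

**The general case.** Let $\eta=L_\varphi+\lambda$ be a mixed structure with $Y\neq S$. On each complementary piece of $Y$, weighted multicurves are dense in the measured laminations (Thurston; see [PH]). Since $B$ is closed, we may assume that
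$$\lambda=\sum_jw_j\gamma_j,\qquad w_j>0,\qquad\Gamma=\bigcup_j\gamma_j\supset\partial Y .$$
Give the components of $S\setminus\Gamma$ outside $Y$ any complex structure with punctures, and set $\varphi=0$ on them. Call the resulting surface $X$.

There is a holomorphic sextic differential $\psi$ on $X$ with $\psi/d\zeta^6\to1$ at every puncture. Indeed, take a compactified component, with canonical divisor $K$ and puncture divisor $P$. Then $\deg(K+P)>0$, so $H^1(6K+5P)=0$ by Serre duality. The leading coefficients of poles of order six along $P$ can therefore be prescribed.

Since $\varphi$ has finite area, $\varphi/d\zeta^6\to0$ at every puncture. By (P2), $\varphi$ and $\psi$ extend to holomorphic families $\Phi(\tau)$ and $\Psi(\tau)$. Put
$$\tau_j=e^{-nw_j},\qquad X_n=X_\tau,\qquad\varphi_n=\Phi(\tau)+n^{-6}\Psi(\tau).$$
Then $X_n$ is a plumbing sequence with $2M_{n,j}=nw_j$, and $\varphi_n\to\varphi$ on compact subsets of $X$.

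On each neck, the constant Fourier coefficients of $\Phi(\tau)$ and $\Psi(\tau)$ are means over the circle $y=0$. They are therefore holomorphic in $\tau$, with values $0$ and $1$ at $\tau=0$. Since $\tau$ is exponentially small in $n$, the constant coefficient of $\varphi_n$ is $n^{-6}(1+o(1))$. Hence
$$w_{n,j}=nw_j\cdot n^{-1}(1+o(1))\to w_j .$$
Lemma 2(b) gives $L_{\varphi_n}\to\eta$. By the flat case, $L_{\varphi_n}\in B$ for large $n$, so $\eta\in B$. This proves part 2. ∎

**Remark.** As in [EOT], the boundary here is the set of limits of divergent sequences. It is disjoint from the image of $\mathrm{Hit}(S,G_2')$. Indeed, $L_g$ has positive self-intersection and gives every closed curve positive length. So if it were a mixed structure, it would be the current of a flat metric on all of $S$. But a negatively curved Riemannian metric and a flat cone metric never have the same marked length spectrum [F, Theorem 1].

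## References

[Ba] D. Baraglia, *$G_2$ geometry and integrable systems*, D.Phil. thesis, Oxford, 2009.

[BL] A. Bankovic and C. J. Leininger, *Marked length spectral rigidity for flat metrics*, arXiv:1504.01159.

[Bo] F. Bonahon, *The geometry of Teichmüller space via geodesic currents*, Invent. Math. 92 (1988).

[CT] B. Collier and J. Toulisse, *Holomorphic curves in the 6-pseudosphere and cyclic surfaces*, Trans. Amer. Math. Soc. 377 (2024).

[DM] P. Deligne and D. Mumford, *The irreducibility of the space of curves of given genus*, Publ. Math. IHÉS 36 (1969).

[DLR] M. Duchin, C. J. Leininger and K. Rafi, *Length spectra and degeneration of flat metrics*, Invent. Math. 182 (2010).

[EOT] P. Evans, C. Ouyang and A. Tamburelli, *Compactifying the $G_2'$-Hitchin component via almost-complex curves*, arXiv preprint, November 2026.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

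[F] J. Frazier, *Length spectral rigidity of non-positively curved surfaces*, arXiv:1207.6157.

[HK] J. H. Hubbard and S. Koch, *An analytic construction of the Deligne–Mumford compactification of the moduli space of curves*, J. Differential Geom. 98 (2014).

[L] F. Labourie, *Cyclic surfaces and Hitchin components in rank 2*, Ann. of Math. 185 (2017).

[M] H. Masur, *The extension of the Weil–Petersson metric to the boundary of Teichmüller space*, Duke Math. J. 43 (1976).

[Ot] J.-P. Otal, *Le spectre marqué des longueurs des surfaces à courbure négative*, Ann. of Math. 131 (1990).

[Ou] C. Ouyang, *High energy harmonic maps and degeneration of minimal surfaces*, arXiv:1910.06999.

[OT1] C. Ouyang and A. Tamburelli, *Limits of Blaschke metrics*, Duke Math. J. 170 (2021).

[OT2] C. Ouyang and A. Tamburelli, *Length spectrum compactification of the $\mathrm{SO}_0(2,3)$-Hitchin component*, arXiv:2010.03499.

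[PH] R. C. Penner and J. L. Harer, *Combinatorics of Train Tracks*, Princeton University Press, 1992.

[Z] Zhang, thesis, Theorem 3.1, as cited in [EOT].
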